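\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal designs along a path]{Optimal designs on compact algebraic
manifolds: a short proof along a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Etayo, Marzo and
Ortega-Cerd\`a that a compact connected algebraic manifold of dimension $d$
carries $t$-designs with $N$ points for every $N\ge Ct^d$. The points are found
on one fixed path, by a criterion of Kane. The proof needs no area regular
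partition, no gradient flow and no pluripotential theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M\subset\R^n$ be a compact connected algebraic manifold of dimension $d$,
and let $\mu$ be its surface measure, scaled to have total mass one. Points
$x_1,\ldots,x_N\in\M$ form a \emph{$t$-design} when
\[
\frac1N\sum_{i=1}^N P(x_i)=\int_\M P\,d\mu
\]
for every polynomial $P$ of degree at most $t$.

Designs always exist, by a theorem of Seymour and Zaslavsky \cite{SZ84}, and a
dimension count shows that they have at least $ct^d$ points. Bondarenko,
Radchenko and Viazovska \cite{BRV13} proved that on the sphere every
cardinality $N\ge Ct^d$ occurs. Etayo, Marzo and Ortega-Cerd\`a \cite{EMO18}
extended this to every $\M$ as above, and theirs is the theorem we reprove.

The proof in \cite{EMO18} follows the scheme of \cite{BRV13}. The manifold is
cut into $N$ cells of equal measure and small diameter \cite{GL17}, one point in
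each cell is moved by a regularized gradient flow, and a degree argument selects
a design. The flow is controlled by two-sided Marcinkiewicz--Zygmund
inequalities for tangential gradients. These come from an estimate of Berman and
Ortega-Cerd\`a \cite{BO18} on the complexification of $\M$, which rests on
pluripotential theory. The same scheme underlies the later results for
Riemannian manifolds \cite{GG21} and for prescribed weights \cite{EEGGP21}, and
the recent explicit bound on $\mathbb S^2$ in \cite{XX26}.

Kane \cite{Kane15} proposed another route. He showed that a path contains a
design with $N$ points if the variation along it of every nonzero polynomial of
mean zero is less than $N$ times the maximum of the polynomial on the path. On
the sphere his method gave $O(t^d(\log t)^{d-1})$ points. Gilboa and Peled
\cite{GP17} combined the criterion with the $L^1$ Bernstein inequality and
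obtained sharp bounds on the circle and on the interval. These two papers are
the closest to ours. Also related is the recent work of Ehler \cite{Ehl26} on
curves whose arclength measure is exact for Laplace eigenfunctions. He keeps the
partition, but replaces the flow by a density that depends on the polynomial,
and uses an $L^1$ oscillation bound similar to the one below.

We show that Kane's route gives the sharp order on every $\M$, and that the
simplest greedy path is good enough: keep adding short detours until the path
passes within $c/t$ of every point. One upper bound of Bernstein type then
controls both the variation and the maximum. No lower bound for sampled
gradients is needed, and the path does not have to be equidistributed. We also
prove the Bernstein inequality from scratch, using a lemma on functions of one
complex variable. Apart from basic analysis and geometry, the only results we
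quote are the theorems of B\'ezout and Brouwer.

\section{Definitions and Main results}

The setting is that of \cite{EMO18}. We are given real polynomials
$p_1,\ldots,p_r$ whose common zero set $\M\subset\R^n$ is a smooth, compact,
connected manifold of dimension $d\ge1$, and whose gradients span the normal
space at each point of $\M$. The letters $c,C$ stand for positive constants that
depend only on $\M$ and may change from line to line. The norms $\|\cdot\|_p$
are those of $L^p(\mu)$, and $f_+=\max(f,0)$.

We write $\dist$ for the geodesic distance, $B(x,R)$ for closed geodesic balls
and $\nabla$ for the tangential gradient. As on any compact submanifold,
\begin{equation}\label{eq:volume}
cR^d\le\mu(B(x,R))\le\mu\{y\in\M:|x-y|\le R\}\le CR^d,\qquad 0<R\le1.
\end{equation}

For an integer $t\ge1$, let $\Pol_t$ be the space of restrictions to $\M$ of
real polynomials of degree at most $t$, and let $\Pol_t^0$ be the subspace of
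those with $\int P\,d\mu=0$. Thus $x_1,\ldots,x_N$ is a $t$-design exactly when
$\sum_iP(x_i)=0$ for all $P\in\Pol_t^0$.

\begin{thm}[Etayo, Marzo and Ortega-Cerd\`a]\label{thm:main}
There is $C_\M>0$ such that, for all integers $t\ge1$ and $N\ge C_\M t^d$, the
manifold $\M$ contains a $t$-design made of $N$ distinct points.
\end{thm}

The order $t^d$ is optimal. A nonzero $P\in\Pol_{\lfloor t/2\rfloor}$ cannot
vanish on a $t$-design because $\int P^2d\mu>0$, so
$N\ge\dim\Pol_{\lfloor t/2\rfloor}\ge ct^d$.

The theorem follows from three propositions. The first is the only one in which
it matters that $\M$ is algebraic. For $P\in\Pol_t$ put
\[
P^*(x)=\max_{B(x,3/t)}|\nabla P|.
\]

\begin{prop}\label{prop:bernstein}
There is $A=A(\M)>0$ such that $\|P^*\|_1\le At\|P\|_1$ for all $t\ge1$ and
$P\in\Pol_t$.
\end{prop}

This is a maximal form of the $L^1$ Bernstein inequality of \cite{BO18}; our
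proof is independent of that paper.

The second provides the path. By a \emph{path} we mean a piecewise $C^1$ map
$\gamma:[0,1]\to\M$, and $\int_\gamma$ denotes integration with respect to
arclength. Fix $\delta_0\in(0,1]$ such that $2\delta_0$ is less than the
injectivity radius of $\M$.

\begin{prop}\label{prop:path}
For $0<\delta\le\delta_0$ there are an injective path $\gamma$ and points
$y_1,\ldots,y_m\in\M$, at mutual distances at least $\delta$, such that every
point of $\M$ is within distance $\delta$ of $\gamma$, and
\begin{equation}\label{eq:path}
\int_\gamma f\le3\delta\sum_k\max_{B(y_k,2\delta)}f
\end{equation}
for every continuous $f\ge0$ on $\M$.
\end{prop}

The third is a version of Kane's criterion \cite[Proposition~20]{Kane15}; see
also \cite{GP17}. We write
\[
\Var_\gamma(P)=\int_0^1|(P\circ\gamma)'(s)|\,ds.
\]

\begin{prop}[Kane]\label{prop:kane}
Let $\gamma$ be a path and $N$ a positive integer such that
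\begin{equation}\label{eq:kane}
\Var_\gamma(P)<N\max_\gamma P\qquad\text{for all }P\in\Pol_t^0\setminus\{0\}.
\end{equation}
Then $\gamma(s_1),\ldots,\gamma(s_N)$ is a $t$-design for some
$s_1<\cdots<s_N$ in $[0,1]$.
\end{prop}

All three propositions are proved below. We use the following two classical
theorems.

\begin{thm}[B\'ezout, see {\cite[Example 12.3.1]{Ful98}}]
A system of $n$ polynomial equations of degrees $d_1,\ldots,d_n\ge1$ has at most
$d_1\cdots d_n$ isolated solutions in $\CC^n$.
\end{thm}

\begin{thm}[Brouwer]
Every continuous map of a closed Euclidean ball into itself has a fixed point.
\end{thm}

\section{Proofs}

We begin with the Bernstein inequality. Deducing such inequalities from
B\'ezout's theorem and the growth of multivalent functions is a known idea, see
Roytwarf and Yomdin \cite{RY97} and Brudnyi \cite{Bru97}. The first half of the
next proof is the classical length--area argument \cite[Chapter~2]{Hay94}.

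\begin{lem}\label{lem:disc}
Let $F$ be holomorphic in $\{|z|<2\}$ and take each value at most $k$ times. If
$|F|\le1$ on $(-2,2)$, then $|F'(0)|\le500k$.
\end{lem}

\begin{proof}
Put $e^L=\max_{|z|\le1}|F|$ and $\lambda=60k$. We claim that $L\le\lambda$. We
may assume $L>0$. Let
\[
E=\{z:1<|z|<2,\ 1<|F(z)|<e^L\}.
\]
For $1<R<2$, the circle $|z|=R$ contains a point where $|F|\le1$, namely $z=R$.
By the maximum principle it also contains a point where $|F|\ge e^L$. So
$\log|F|$ passes from $0$ to $L$ along an arc of this circle lying in $E$, and
the integral of $|F'/F|$ over that arc is at least $L$. Now integrate in $R$,
apply the Cauchy--Schwarz inequality, and substitute $w=F(z)$. With all
integrals taken with respect to area,
\[
L^2\le\Bigl(\int_E\Bigl|\frac{F'}{F}\Bigr|\Bigr)^2
\le3\pi\int_E\Bigl|\frac{F'}{F}\Bigr|^2
\le3\pi k\int_{1<|w|<e^L}\frac1{|w|^2}=6\pi^2kL.
\]
This proves the claim.

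For $z=x+iy$ we have $\operatorname{Re}(z^2-2iz)=x^2-y^2+2y$. This is
nonnegative on $[-1,1]$, and equals $1+2y(1-y)\ge1$ on the upper unit
semicircle. Hence $|F(z)e^{-\lambda(z^2-2iz)}|\le1$ on the boundary of the upper
half of the unit disc, and therefore inside it. The same holds with $F(-z)$ in
place of $F(z)$, so
\[
|F(z)|\le e^{3\lambda|z|},\qquad|z|\le1.
\]
Cauchy's estimate on the circle $|z|=1/(3\lambda)$ gives
$|F'(0)|\le3e\lambda\le500k$.
\end{proof}

This gives a quick proof of the following inequality of Bos, Levenberg, Milman
and Taylor \cite{BLMT95}.

\begin{lem}\label{lem:sup}
For all $t\ge1$ and $P\in\Pol_t$ we have
$\|\nabla P\|_\infty\le Ct\|P\|_\infty$.
\end{lem}

\begin{proof}
By compactness, it suffices to prove the bound in a neighbourhood of a given
point $x_0\in\M$, with the neighbourhood and the constant independent of $P$ and
$t$. After a rigid motion, $x_0=0$ and the tangent space at $x_0$ is
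$\R^d\times\{0\}$. After relabelling, the gradients of $p_1,\ldots,p_{n-d}$ span
the normal space there. Then
\[
\Psi(\zeta)=(\zeta_1,\ldots,\zeta_d,p_1(\zeta),\ldots,p_{n-d}(\zeta))
\]
is a biholomorphism between two neighbourhoods of $0$ in $\CC^n$. For small
$\rho>0$, the map $\varphi(u)=\Psi^{-1}(u,0)$ is holomorphic and injective on
$\{u\in\CC^d:|u|<3\rho\}$. Since the $p_i$ vanish on $\M$, for small $\rho$ the
restriction of $\varphi$ to real $u$ is the local parametrization of $\M$ as a
graph over its tangent space.

Let $P$ be a real polynomial of degree at most $t$ with $|P|\le1$ on $\M$. Fix
$u,v\in\R^d$ with $|u|<\rho$ and $|v|=1$, and put
\[
F(z)=P(\varphi(u+\rho zv)),\qquad|z|<2.
\]
Then $|F|\le1$ on $(-2,2)$. Suppose that $F$ is not constant. For $w\in\CC$
consider the system
\[
p_1(\zeta)=\cdots=p_{n-d}(\zeta)=0,\qquad
(\zeta_1,\ldots,\zeta_d)\in u+\CC v,\qquad P(\zeta)=w.
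\]
The middle condition amounts to $d-1$ affine equations, so there are $n$
equations in all. Near any point of the curve $z\mapsto\varphi(u+\rho zv)$, the
first $n-1$ of them define exactly that curve. As the zeros of $F-w$ are
isolated, they give distinct isolated solutions of the system. By B\'ezout's
theorem there are at most $Dt$ of them, where $D=\prod_{i\le n-d}\deg p_i$.

Lemma~\ref{lem:disc} now gives $|F'(0)|\le500Dt$, which is also true for
constant $F$. Thus all directional derivatives of $P\circ\varphi$ are bounded by
$500Dt/\rho$ on the real ball $|u|<\rho$. Since $|d\varphi_u(v)|\ge|v|$, the
same bound holds for $|\nabla P|$ on the image of this ball.
\end{proof}

We pass from $L^\infty$ to $L^1$ by a standard device of approximation theory,
multiplication by a power of the Dirichlet kernel.

\begin{proof}[Proof of Proposition~\ref{prop:bernstein}]
Let $Q\in\Pol_{(2d+3)t}$. By Lemma~\ref{lem:sup}, we have
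$|Q|\ge\frac12\|Q\|_\infty$ on a ball of radius $c/t$ around a maximum point of
$|Q|$. So $\|Q\|_\infty\le Ct^d\|Q\|_1$ by \eqref{eq:volume}, and a second use
of the lemma gives
\begin{equation}\label{eq:nikolskii}
\|\nabla Q\|_\infty\le Ct^{d+1}\|Q\|_1.
\end{equation}

The formula
\[
q(\sin\theta)=\frac{\sin((2t+1)\theta)}{(2t+1)\sin\theta}
\]
defines an even polynomial $q$ of degree $2t$, with $q(0)=1$ and
\[
|q(s)|\le\min\Bigl(1,\frac1{t|s|}\Bigr)\le\frac2{1+t|s|},\qquad|s|\le1.
\]
Let $\Delta$ be the Euclidean diameter of $\M$. Given $x\in\M$ and
$x'\in B(x,3/t)$, put
\[
Q(y)=P(y)\,q\bigl(|y-x'|/\Delta\bigr)^{d+1}.
\]
The second factor is a polynomial in $|y-x'|^2$, with value $1$ and gradient $0$
at $y=x'$. Hence $Q\in\Pol_{(2d+3)t}$ and $\nabla Q(x')=\nabla P(x')$. Since
$1+t|x-y|\le4(1+t|x'-y|)$, inequality \eqref{eq:nikolskii} yields
\[
P^*(x)\le Ct^{d+1}\int_\M\frac{|P(y)|}{(1+t|x-y|)^{d+1}}\,d\mu(y).
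\]
It remains to integrate in $x$. The upper bound in \eqref{eq:volume} holds
trivially for $R>1$ as well, so summing over dyadic shells we get
\[
\int_\M\frac{d\mu(x)}{(1+t|x-y|)^{d+1}}
\le C\sum_{j\ge0}2^{-j(d+1)}\Bigl(\frac{2^j}{t}\Bigr)^d\le\frac C{t^d}.
\qedhere
\]
\end{proof}

Next we build the path.

\begin{proof}[Proof of Proposition~\ref{prop:path}]
We first ignore injectivity. Start with the constant path at any point $y_1$.
Suppose that $\gamma$ passes through the points $y_1,\ldots,y_{k-1}$ chosen so
far and satisfies \eqref{eq:path}. If every point of $\M$ is within $\delta$ of
$\gamma$, stop. Otherwise, since $\M$ is connected, some point $y_k$ is at
distance exactly $\delta$ from $\gamma$. Let $a$ be a point of $\gamma$ nearest
to $y_k$, and insert in $\gamma$ a geodesic detour from $a$ to $y_k$ and back.
The detour lies in $B(y_k,2\delta)$ and has length at most $3\delta$, so
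\eqref{eq:path} persists. The points $y_k$ are at mutual distances at least
$\delta$, so by compactness the process stops. By the choice of $\delta_0$ it
makes at least one step.

Injectivity is needed only to make the points of the design distinct. To keep it
at each step, we return by a slightly different route. If $a$ is an endpoint of
$\gamma$, as in the first step, we do not return at all. Otherwise, let $\sigma$
be the geodesic of length $2\delta$ issuing from $y_k$ through $a$. There are
points $b$ of $\gamma$ outside $\sigma$ and arbitrarily close to $a$. Indeed, if
there were none, the continuous function $s\mapsto\dist(y_k,\gamma(s))$ would be
injective near an interior minimum. Take such a point $b$ with
$\dist(a,b)\le\delta$, and let $a'$ be the first point of $\gamma$ on the
shortest geodesic from $y_k$ to $b$. The segments $[a,y_k]$ and $[y_k,a']$ meet
each other only at $y_k$, meet $\gamma$ only at $a$ and $a'$, and have lengths
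$\delta$ and at most $2\delta$. Moreover
\[
\dist(a',b)\le\dist(y_k,b)-\delta\le\dist(a,b),
\]
so $a'\to a$ as $b\to a$. Since $\gamma$ is a homeomorphism onto its image, we
can take $b$ so close to $a$ that the open subarc between $a$ and $a'$ contains
none of $y_1,\ldots,y_{k-1}$. Replacing this subarc by the two segments gives an
injective path through $y_1,\ldots,y_k$ that satisfies \eqref{eq:path}.
\end{proof}

For Kane's criterion we follow his idea of rounding a variable measure to $N$
equal masses. Here the measure is given by an explicit density.

\begin{proof}[Proof of Proposition~\ref{prop:kane}]
Give $\Pol_t^0$ the inner product of $L^2(\mu)$, and let $\Omega$ be its closed
unit ball. Let $K_x\in\Pol_t^0$ be the reproducing kernel, so that
$\langle P,K_x\rangle=P(x)$; it depends continuously on $x$. Since $\Var_\gamma$
is a seminorm on a finite-dimensional space, the function
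\[
h_P(s)=P(\gamma(s))-\frac1N\Var_\gamma(P)
\]
is continuous in $(P,s)$. For $P\in\partial\Omega$ it is positive somewhere, by
\eqref{eq:kane}. Hence $\int_0^1(h_P)_+^2\,ds$ has a positive minimum on the
compact set $\partial\Omega$, and we can fix $\varepsilon>0$ such that
\begin{equation}\label{eq:positive}
\int_0^1h_P\,\bigl((h_P)_++\varepsilon\bigr)\,ds>0
\qquad\text{for all }P\in\partial\Omega.
\end{equation}

For $P\in\Omega$, let $\nu_P$ be the probability measure on $[0,1]$ with density
proportional to $(h_P)_++\varepsilon$. Let $0=s_0<s_1<\cdots<s_N=1$ cut $[0,1]$
into intervals $I_i=[s_{i-1},s_i]$ with $\nu_P(I_i)=1/N$. The points
$s_i=s_i(P)$ depend continuously on $P$, because $\nu_P([0,s])$ is continuous in
$(P,s)$ and strictly increasing in $s$. So the map
\[
T:\Omega\to\Pol_t^0,\qquad T(P)=\sum_{i=1}^NK_{\gamma(s_i(P))},
\]
is continuous, and any zero of $T$ gives the required design.

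For $s\in I_i$ we have
$P(\gamma(s_i))\ge P(\gamma(s))-\int_{I_i}|(P\circ\gamma)'|$. Average this over
$I_i$ with respect to $\nu_P$ and sum over $i$. For $P\in\partial\Omega$ we
obtain, by \eqref{eq:positive},
\[
\langle P,T(P)\rangle=\sum_{i=1}^NP(\gamma(s_i))
\ge N\int P\circ\gamma\,d\nu_P-\Var_\gamma(P)=N\int h_P\,d\nu_P>0.
\]
If $T$ had no zero, Brouwer's theorem would give a fixed point $P$ of
$-T/\|T\|_2$. Then $P\in\partial\Omega$ and
$\langle P,T(P)\rangle=-\|T(P)\|_2<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and the points $y_k$ from Proposition~\ref{prop:path}, with
\[
\delta=\frac1t\min\Bigl(\delta_0,\frac1{4A}\Bigr).
\]
We check \eqref{eq:kane}. By homogeneity it is enough to consider
$P\in\Pol_t^0$ with $\|P\|_1=1$. Then $\int P_+\,d\mu=\frac12$, and
$\|P^*\|_1\le At$ by Proposition~\ref{prop:bernstein}.

Every $x\in\M$ is within $\delta$ of $\gamma$, so
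$P_+(x)\le\max_\gamma P_++\delta P^*(x)$. Integration gives
$\frac12\le\max_\gamma P_++\frac14$, that is,
\[
\max_\gamma P\ge\frac14.
\]

The balls $B_k=B(y_k,\delta/3)$ are disjoint and have measure at least
$c\delta^d$. For every $x\in B_k$ we have $B(y_k,2\delta)\subset B(x,3/t)$.
Hence \eqref{eq:path} gives
\[
\Var_\gamma(P)\le\int_\gamma|\nabla P|
\le3\delta\sum_k\frac1{\mu(B_k)}\int_{B_k}P^*\,d\mu
\le C\delta^{1-d}At=C_1t^d,
\]
where $C_1$ depends only on $\M$.

So \eqref{eq:kane} holds for every $N\ge C_\M t^d$, with $C_\M=5C_1$.
Proposition~\ref{prop:kane} gives a $t$-design with $N$ points, and they are
distinct because $\gamma$ is injective.
\end{proof}

\begin{remark}
The same proof allows prescribed weights. Let $\omega_1,\ldots,\omega_N>0$ have
sum one and satisfy $\max_i\omega_i\le1/(C_\M t^d)$. In the proof of
Proposition~\ref{prop:kane}, replace $1/N$ by $\max_i\omega_i$ in the definition
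of $h_P$, require $\nu_P(I_i)=\omega_i$, and take
$T(P)=\sum_i\omega_iK_{\gamma(s_i)}$. Then
$\langle P,T(P)\rangle\ge\int h_P\,d\nu_P>0$ on $\partial\Omega$, and we obtain
distinct points with $\sum_i\omega_iP(x_i)=\int P\,d\mu$ for all $P\in\Pol_t$.
For weights bounded by $b/N$ this asks for $N\ge C_\M bt^d$. The corresponding
condition in \cite{EEGGP21} is $N\ge Cb^{2d+2}t^d$.
\end{remark}

\end{document}
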